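\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cP{{\cal P}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\e{\epsilon}
\def\g{\gamma}
\def\gnp{\mathbb{G}_{n,p}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\proofstart}{{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}}

\begin{document}
\title{{\bf On the phase transition in a random subgraph of a
$k$-chromatic graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_p$ be obtained by keeping the edges of a finite graph $G$
independently with probability $p$. Suppose that $G$ has chromatic number $k$
and that $p=\frac{1+\e}{k}$ for a constant $\e>0$. We show that with
probability $1-e^{-\Omega(k)}$ the graph $G_p$ is not bipartite, and one of
its components induces a subgraph of $G$ with chromatic number $\Omega(k)$.
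Nothing is assumed about the order or the degrees of $G$. Complete graphs show
that the threshold $1/k$ and the order of the exponent are best possible. This
extends the Erd\H{o}s--R\'enyi theorems on odd cycles and on the giant
component from $K_k$ to all $k$-chromatic graphs.
\end{abstract}

\parindent 0in
\parskip 5pt
{\bf AMS Classification:} 05C80, 05C15, 60K35.

\section{Introduction}

The giant component and odd cycles are two of the oldest topics in the study
of random graphs. Erd\H{o}s and R\'enyi \cite{ER} showed that for $p=c/n$ with
$c<1$, the components of $\gnp$ have size $O(\ln n)$ with high probability
(whp), and $\gnp$ is bipartite with probability bounded away from zero. For
$c>1$ there is whp a component of linear size, and $\gnp$ is whp not
bipartite.

Given a finite graph $G=(V,E)$, write $G_p$ for the spanning subgraph that
keeps the edges of $G$ independently with probability $p$. Much of the
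supercritical behavior of $\gnp$ persists when $G$ is any graph of minimum
degree $r$ and $p=\frac{1+\e}{r}$. For instance, Frieze and Krivelevich
\cite{FK} proved that $G_p$ is then whp non-planar. No degree condition can
produce an odd cycle, however, since $G$ may be bipartite. The natural
hypothesis for coloring properties is $\chi(G)=k$, and under this hypothesis
much less is known.

The central question here, due to Bukh, is whether
$\E\chi(G_{1/2})=\Omega(k/\ln k)$; see \cite{BKN,Sh}. For small $p$, even
non-bipartiteness is poorly understood. If $G$ has $n$ vertices, then an
argument of Alon, Krivelevich and Sudakov \cite{AKS}, recorded for general $p$
in \cite{BKN}, gives an odd cycle whp once $p\geq C\ln n/k$. But $n$ can be
arbitrarily large in terms of $k$. For arbitrary $G$, the best published bound
we know of is $\E\chi(G_{1/m})\geq k^{1/m}$ for integers $m$, obtained by
splitting $E$ at random into $m$ parts \cite{BKN}. It yields no odd cycle for
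$p\leq 1/\log_2k$.

We prove that the threshold for $K_k$ suffices for every $k$-chromatic graph.
In the following three theorems $\e>0$ is arbitrary, $c=c(\e)>0$ is a suitable
constant, and we assume that
$$k\geq k_0(\e)\quad\text{and}\quad \frac{1+\e}{k}\leq p\leq 1.$$

\begin{theorem}\label{th1}
If $G$ is a finite graph with chromatic number $k$, then
$$\Pr(G_p\text{ is bipartite})\leq e^{-cpk^2}.$$
\end{theorem}

The case $p=1/2$ is a theorem of Shinkar \cite{Sh}. We deduce Theorem
\ref{th1} from a giant component theorem in which size is measured by
chromatic number.

\begin{theorem}\label{th2}
If $G$ is a finite graph with chromatic number $k$, then with probability at
least $1-e^{-cpk^2}$ the graph $G_p$ has a component whose vertex set $C$
satisfies
$$\chi(G[C])\geq ck.$$
\end{theorem}

Taking $G=K_k$ shows that $1+\e$ cannot be replaced by $1-\e$ in either
theorem. The exponent also has the right order for $p\leq 1/2$, since
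$(K_k)_p$ is then edgeless with probability at least $e^{-pk^2}$.

The same proof shows that connected structures that are unavoidable in vertex
colorings are also likely to be joined up by percolation.

\begin{theorem}\label{th3}
Let $\cP$ be a family of vertex sets of a finite graph $G$, each inducing a
connected subgraph. Suppose that every coloring of $V(G)$ with fewer than $k$
colors makes some member of $\cP$ monochromatic. Then with probability at
least $1-e^{-cpk^2}$ some member of $\cP$ lies inside one component of $G_p$.
\end{theorem}

\section{Proof of Theorems \ref{th1}--\ref{th3}}

{\bf Notation:} We identify a spanning subgraph with its edge set. A set
$H\subseteq E$ {\em spans} an edge $e\in E$ if both ends of $e$ lie in the
same component of $(V,H)$. For $F\subseteq E$ we let $u_H(F)$ be the number of
edges of $F$ that $H$ does not span. A {\em $\theta$-random} subset of a set
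contains each element independently with probability $\theta$. A graph is
{\em $d$-degenerate} if every non-empty subgraph has a vertex of degree at
most $d$; its chromatic number is then at most $d+1$. Graphs are simple, while
multigraphs may have parallel edges but no loops.

The constant $1$ in the threshold comes from the following observation.

\begin{lemma}\label{lem1}
Let $0<\g\leq 1/4$ and $0<p\leq 1$. Every finite multigraph $G$ with at least
one vertex has a vertex $v$ such that, with probability at least $\g^2/2$, at
most $(1+2\g)/p$ of the edges at $v$ are not spanned by $G_p$.
\end{lemma}
\proofstart
Call a component $C$ of $G_p$ {\em thin} if at most $(1+\g)|C|/p$ edges of $G$
leave it. Explore the component of a given vertex by repeatedly querying an
unqueried edge with exactly one end in the set found so far. As in \cite{KS},
read the answers from an infinite sequence of independent trials with success
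probability $p$. Let $Y_1+\cdots+Y_m$ be the position of the $m$th success, so
that the $Y_i$ are independent geometric variables with mean $1/p$.

When the exploration ends with the component $C$, there have been $|C|-1$
successes and every edge leaving $C$ has been queried. So fewer than
$Y_1+\cdots+Y_{|C|}$ edges leave $C$. The averages of the $Y_i$ form a
non-negative reversed martingale, and Doob's maximal inequality gives
$$\Pr\left(\sup_{m\geq1}\frac{Y_1+\cdots+Y_m}{m}>\frac{1+\g}{p}\right)
\leq\frac1{1+\g}.$$
Thus each vertex lies in a thin component with probability at least
$\g/(1+\g)$.

In a thin component, a proportion at least
$1-\frac{1+\g}{1+2\g}=\frac{\g}{1+2\g}$ of the vertices have at most
$(1+2\g)/p$ edges leaving the component. Hence the expected proportion of all
vertices with at most $(1+2\g)/p$ unspanned edges is at least
$\frac{\g^2}{(1+\g)(1+2\g)}\geq\frac{\g^2}{2}$.
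\proofend

\medskip

{\bf Remark.} It is enough to prove each theorem for $\e\leq1$ and
$p=p^*=\frac{1+\e}{k}$, with failure probability $e^{-ck}$. Indeed, the three
desired properties are increasing, and for $p\geq p^*$ we may couple $G_p$ to
contain $\lfloor p/p^*\rfloor\geq pk/4$ independent copies of $G_{p^*}$.

\subsection{$\gnp$}\label{gnp}

For a complete graph, Theorem \ref{th2} just asserts that there is a giant
component, and one then finds an odd cycle by sprinkling. This last step works
for any $G$, and shows that Theorem \ref{th2} implies Theorem \ref{th1}.

Let $p=\frac{1+\e}{k}$. Couple $G_p$ to contain independent random subgraphs
with edge probabilities $\frac{1+\e/2}{k}$ and $\frac{\e}{2k}$. By Theorem
\ref{th2} with $c=c(\e/2)$, the first has a component $C$ with
$\chi(G[C])\geq ck$, except with probability at most $e^{-ck}$. Take a
spanning tree of this component. One side of its bipartition induces a
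subgraph of $G$ with chromatic number at least $ck/2$. An optimal coloring has
an edge between every two color classes, so for large $k$ this side contains
at least $c^2k^2/10$ edges of $G$. Each of them closes an odd cycle with the
tree. The second subgraph misses them all with probability at most
$e^{-\e c^2k/20}$.

It remains to prove Theorems \ref{th2} and \ref{th3}. The difficulty is that
$G$ may be huge. Then unlikely local events will occur somewhere in $G_p$, and
a tiny proportion of the vertices may carry all of the chromatic number. So
neither union bounds nor statements about most vertices are enough.

\subsection{Domination by a product measure}

The next lemma is the heart of the proof. The events supplied by Lemma
\ref{lem1} depend on one another over arbitrarily long distances. We show that
after a slight increase in $p$, they nevertheless dominate independent events
of constant probability.

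\begin{lemma}\label{lem2}
Let $0<\g\leq1/4$, $\theta=\g^5/4$ and $0<p\leq1$, and let $G$ be a finite
multigraph. There is an ordering $v_1,\ldots,v_n$ of its vertices with the
following property. Let $E_i$ be the set of edges joining $v_i$ to later
vertices. Then $H=G_p$ can be coupled with a $\theta$-random set $U$ of
vertices so that
$$u_H(E_i)\leq\frac{(1+3\g)^2}{p}\qquad\text{for every }v_i\in U.$$
\end{lemma}

As in the theorem of Liggett, Schonmann and Stacey \cite{LSS} on finitely
dependent fields, we thin the set of good vertices at random and bound
conditional probabilities. Here the thinning is designed so that the effect of
all the earlier rejections can be absorbed into a small change of edge
probabilities.

\proofstart
Set
$$p_0=\frac{p}{1+3\g},\quad p_1=\frac{p_0}{1-\g},\quad p_2=\g p_0,\quad
\lambda=\frac{1}{1-\g p_2},\quad D=\frac{1+3\g}{p_0}.$$
Choose $v_1,v_2,\ldots$ in turn, obtaining $v_i$ by applying Lemma \ref{lem1}
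to $G-\{v_1,\ldots,v_{i-1}\}$ with edge probability $p_0$. Edges outside this
subgraph can only help to span $E_i$. So for every $i$,
\begin{equation}\label{eq1}
\Pr\left(u_{G_{p_0}}(E_i)\leq\frac{1+2\g}{p_0}\right)\geq\frac{\g^2}{2}.
\end{equation}

Let $H_1=G_{p_1}$ and $H_2=G_{p_2}$ be independent. Since $p_1+p_2\leq p$, we
may take $H\supseteq H_1\cup H_2$. Fix a linear order on $E$. Following the
sampling argument of Karger, Klein and Tarjan \cite{KKT}, call an edge $e$
{\em tested} if it is not spanned by $H_1\cup\{f\in H_2:f<e\}$. Let $Q$ be the
set of tested edges, let $S=Q\cap H_2$ and let $t_i=|Q\cap E_i|$. Then
\begin{equation}\label{eq2}
u_H(E_i)\leq t_i\leq u_{H_1}(E_i).
\end{equation}
We need two properties of the pair $(Q,S)$.
\begin{description}
\item[P1] Fix $H_1$. An untested edge of $H_2$ is spanned by $H_1$ and the
earlier edges of $H_2$, so it has no effect on later tests. Hence $(Q,S)$ is
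found by going through the edges in order and revealing the status of the
tested ones only. In other words, a possible value $(Q_0,S_0)$ is taken
exactly when $H_2\cap Q_0=S_0$.
\item[P2] Fix $H_2$ and add one edge to $H_1$. Then $Q$ and $S$ can only
shrink. Moreover $S$ loses at most one edge, because $|S|$ is the number of
components of $H_1$ minus the number of components of $H_1\cup H_2$.
\end{description}

Given $H_1$ and $H_2$, {\em reject} each $v_i$ independently with probability
$\min\{1,\lambda^{t_i-D}\}$, and {\em accept} it otherwise. An accepted vertex
has $t_i<D=(1+3\g)^2/p$, and so it satisfies the bound in the lemma by
\eqref{eq2}. Let $\cE$ be an event of positive probability that specifies
which of $v_1,\ldots,v_{i-1}$ are accepted. We will show that
\begin{equation}\label{eq3}
\Pr(v_i\text{ is accepted}\mid\cE)\geq\theta.
\end{equation}
This suffices. Using a fresh coin, put an accepted $v_i$ into $U$ with
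probability $\theta/\Pr(v_i\text{ is accepted}\mid\cE)$, where $\cE$ describes
the actual earlier decisions. Then $v_i$ enters $U$ with probability $\theta$
whatever the earlier decisions and coins were, and so $U$ is $\theta$-random.

Let $A$ and $R$ be the sets of indices accepted and rejected on $\cE$, and let
$B=\bigcup_{j\in R}E_j$. The $E_j$ are disjoint, and so
$$\Pr(\cE\mid H_1,H_2)=g(Q)\,\lambda^{|Q\cap B|},$$
where
$$g(Q)=\prod_{j\in A}\max\{0,1-\lambda^{t_j-D}\}
\prod_{j\in R}\min\{\lambda^{-t_j},\lambda^{-D}\}.$$
As $\lambda>1$, shrinking $Q$ cannot decrease $g(Q)$.

We remove the factor $\lambda^{|Q\cap B|}$ by a change of measure. Put
$p_2'=\lambda(1-\g)p_2$, so that
\begin{equation}\label{eq4}
\lambda(1-p_2)=1-p_2'\quad\text{and}\quad\lambda p_2=\frac{p_2'}{1-\g}.
\end{equation}
Let $H_2'$ contain each edge of $B$ with probability $p_2'$ and each other
edge with probability $p_2$, independently. Define $(Q',S')$ from $(H_1,H_2')$
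in the way that $(Q,S)$ was defined from $(H_1,H_2)$. For fixed $H_1$,
{\bf P1} and \eqref{eq4} give
$$\Pr\big((Q,S)=(Q_0,S_0)\big)\,\lambda^{|Q_0\cap B|}
=\Pr\big((Q',S')=(Q_0,S_0)\big)\,(1-\g)^{-|S_0\cap B|}$$
for every $(Q_0,S_0)$. Therefore
$$w(H_1):=\Pr(\cE\mid H_1)
=\E_{H_2'}\left(g(Q')\,(1-\g)^{-|S'\cap B|}\right).$$
By {\bf P2}, adding an edge to $H_1$ does not decrease $g(Q')$, and it
decreases $|S'\cap B|$ by at most one. So
$w(H_1\cup\{e\})\geq(1-\g)w(H_1)$ for every edge $e$. That is,
$$\phi(H_1)=w(H_1)(1-\g)^{-|H_1|}$$
is an increasing function of $H_1$.

Conditional on $\cE$, the probability of a given value of $H_1$ is
proportional to
$$\phi(H_1)\,\big((1-\g)p_1\big)^{|H_1|}(1-p_1)^{|E|-|H_1|}.$$
This is the product measure with edge probability
$\frac{(1-\g)p_1}{1-\g p_1}\geq p_0$, reweighted by $\phi$. Harris' inequality
\cite{H} says that increasing functions are non-negatively correlated under a
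product measure. So every increasing event for $H_1$ is at least as likely
given $\cE$ as it is for $G_{p_0}$. In particular, by \eqref{eq1},
$$\Pr\left(u_{H_1}(E_i)\leq\frac{1+2\g}{p_0}\;\Big|\;\cE\right)
\geq\frac{\g^2}{2}.$$
When this event occurs, \eqref{eq2} gives $t_i-D\leq-\g/p_0$. Then $v_i$ is
accepted with probability at least
$$1-(1-\g^2p_0)^{\g/p_0}\geq1-e^{-\g^3}\geq\frac{\g^3}{2}.$$
Given $H_1$ and $H_2$, this decision is independent of $\cE$, and \eqref{eq3}
follows.
\proofend

\medskip

A ground set of any size can be covered by $\lceil1/\theta\rceil$ suitably
coupled $\theta$-random sets. We need a version of this fact for sets drawn
from a family of small probability. Shinkar \cite{Sh} used a theorem on
$3$-wise intersecting families for a similar purpose.

\begin{lemma}\label{lem3}
Let $0<\theta<1$, $K=3\lceil1/\theta\rceil$ and $s>0$. Let $\cA$ be a family
of subsets of a finite set $X$ that is closed under taking subsets. Suppose
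that a $\theta$-random subset of $X$ lies in $\cA$ with probability at least
$e^{-s}$. Then some $K$ members of $\cA$, not necessarily distinct, cover all
but at most $Ks$ elements of $X$.
\end{lemma}
\proofstart
We use the following inequality of Talagrand \cite[Theorem 3.1.1]{T}. If
$\cA$ is an event in a product probability space and
$f(x)=\min_{y,z\in\cA}|\{i:x_i\notin\{y_i,z_i\}\}|$, then
$\E\,2^{f}\leq\Pr(\cA)^{-2}$.

Let $m=\lceil1/\theta\rceil$, and place the elements of $X$ independently and
uniformly into $m$ parts. Each part is a $(1/m)$-random set, so it lies in
$\cA$ with probability at least $e^{-s}$. Apply Talagrand's inequality to its
indicator vector. Two members of $\cA$ cover all but at most $f$ elements of
the part, and $\E f\leq 2s/\ln2\leq3s$ by Jensen's inequality. So for some
partition, $2m$ members cover all but at most $3ms$ elements of $X$.
\proofend

\subsection{Proof outline}

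Fix a graph $G=(V,E)$ and a family $\cF$ of subsets of $V$ that is closed
under taking subsets. Call $H\subseteq E$ {\em small} if the vertex set of
every component of $(V,H)$ lies in $\cF$. Both remaining theorems follow from
one structural statement.

\begin{lemma}\label{lem4}
For every $0<\delta\leq1$ there is an integer $L=L(\delta)$ such that the
following holds for all $G$ and $\cF$. Let $0<p\leq1$ and $s\geq1$, and
suppose that $\Pr(G_p\text{ is small})\geq e^{-s}$. Then $V$ can be
partitioned into possibly empty sets $V_0,V_1,\ldots,V_L$ such that
\begin{itemize}
\item[(a)] $G[V_0]$ is $\left(\frac{1+\delta}{p}+Ls\right)$-degenerate;
\item[(b)] for each $i\geq1$, the set $V_i$ has a partition into members of
$\cF$ with at most $Ls/p$ edges of $G$ joining different parts.
\end{itemize}
\end{lemma}

Call a vertex set {\em tame} if it has a partition as in (b). Subsets of tame
sets are tame, so it is enough to cover $V\setminus V_0$ by $L$ tame sets.

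We expose $G_p$ in two rounds, $H$ and $H'$. Given $H$, we contract its
components and apply Lemma \ref{lem2} to the second round. This covers all but
a small multiple of $1/p$ of the vertices of {\em every} component of $H$ by
boundedly many tame sets. We then apply Lemma \ref{lem2} to the first round.
It provides boundedly many outcomes $H$ such that, with few exceptions, each
vertex has in one of them at most about $1/p$ later neighbors outside its own
component. The vertices left uncovered in all of these outcomes form $V_0$.

The constants are
$$\g=\frac{\delta}{20},\quad\theta=\frac{\g^5}{4},\quad
K=3\left\lceil\frac1\theta\right\rceil,\quad
T=\left\lceil\frac{K}{\g^2}\right\rceil,\quad L=K(KT+1).$$
We also put
$$p'=\frac{p}{1+\g},\quad p''=\g p',\quad D=\frac{(1+3\g)^2}{p'}.$$
Let $H=G_{p'}$ and $H'=G_{p''}$ be independent. Since $p'+p''=p$, the graph
$H\cup H'$ is small with probability at least $e^{-s}$. Call an outcome $H$
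{\em good} if $\Pr(H\cup H'\text{ is small}\mid H)\geq e^{-2s}$. Then
\begin{equation}\label{eq5}
\Pr(H\text{ is good})\geq e^{-s}-e^{-2s}\geq e^{-2s}.
\end{equation}

\subsection{The Second Round}

\begin{lemma}\label{lem5}
If $H$ is good, then there is a set $Z_H\subseteq V$, with at most $\g D$
vertices in each component of $H$, such that $V\setminus Z_H$ is covered by
$KT+1$ tame sets.
\end{lemma}
\proofstart
Let $\Gamma$ be the multigraph obtained from $G$ by contracting each component
of $H$ and deleting loops. An edge of $\Gamma$ is spanned by $H'$ in $\Gamma$
exactly when it is spanned by $H\cup H'$ in $G$. Apply Lemma \ref{lem2} to
$\Gamma$ with edge probability $p''$. This orders the components of $H$ as
$C_1,\ldots,C_m$. Let $F_i$ be the set of edges of $G$ from $C_i$ to later
components.

Let $\cA$ consist of the sets $I\subseteq[m]$ for which there is an outcome
$H'$ such that $H\cup H'$ is small and
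$$u_{H\cup H'}(F_i)\leq\frac{(1+3\g)^2}{p''}=\frac{D}{\g}
\qquad\text{for all }i\in I.$$
In the coupling of Lemma \ref{lem2}, the $\theta$-random set lies in $\cA$
whenever $H\cup H'$ is small, and this has probability at least $e^{-2s}$. By
Lemma \ref{lem3} there are $I_1,\ldots,I_K\in\cA$ that cover $[m]$ apart from
a set $I_0$ with $|I_0|\leq2Ks$.

{\bf The components in $I_1,\ldots,I_K$.}
Fix $1\leq j\leq K$ and an outcome $H_j'$ witnessing $I_j\in\cA$. For
$i\in I_j$, call $v\in C_i$ {\em $j$-heavy} if at least $T$ edges of $F_i$ at
$v$ are not spanned by $H\cup H_j'$. Each edge of $F_i$ has just one end in
$C_i$, so $C_i$ has at most $D/(\g T)$ such vertices.

Color the other vertices of $\bigcup_{i\in I_j}C_i$ greedily with $T$ colors,
in decreasing order of $i$, so that no edge left unspanned by $H\cup H_j'$ is
monochromatic. This is possible because no such edge lies inside a component
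$C_i$, and each vertex being colored sends fewer than $T$ of them to later
components. The components of $H\cup H_j'$ split each color class into members
of $\cF$, with no edge of $G$ between different parts. So each of the $T$
color classes is tame.

Let $Z_H$ be the set of vertices that are $j$-heavy for some $j$. It has at
most $KD/(\g T)\leq\g D$ vertices in each component of $H$.

{\bf The components in $I_0$.}
It remains to show that $W=\bigcup_{i\in I_0}C_i$ is tame. Let $H'$ be random
again. Go through the edges of $G[W]$, and query whether an edge is in $H'$
only if it is not spanned by $H$ together with the edges found so far. Each
positive answer merges two components, so there are at most $|I_0|\leq2Ks$
positive answers. Every edge of $G[W]$ not spanned by $H\cup H'$ is queried.
With $x=\lceil20Ks/p''\rceil$, the Chernoff bound gives
$$\Pr\big(u_{H\cup H'}(E(G[W]))>x\big)\leq\Pr\big(Bin(x,p'')\leq2Ks\big)
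\leq e^{-xp''/8}<e^{-2s}.$$
As $H$ is good, some outcome $H'$ makes $H\cup H'$ small and leaves at most
$x$ edges of $G[W]$ unspanned. Since $x\leq42Ks/(\g p)\leq Ls/p$, the
components of $H\cup H'$ give the required partition of $W$.
\proofend

\subsection{The First Round}

We now finish the proof of Lemma \ref{lem4}. Apply Lemma \ref{lem2} to $G$
with edge probability $p'$, obtaining an ordering $v_1,\ldots,v_n$ and edge
sets $E_1,\ldots,E_n$. Let $\cA$ consist of the sets $U\subseteq V$ for which
there is a good $H$ with $u_H(E_i)\leq D$ for all $v_i\in U$. By Lemma
\ref{lem2} and \eqref{eq5}, a $\theta$-random set lies in $\cA$ with
probability at least $e^{-2s}$.

By Lemma \ref{lem3} there are $U_1,\ldots,U_K\in\cA$ that cover $V$ apart from
a set $U_0$ with $|U_0|\leq2Ks\leq Ls$. Let $H^{(j)}$ be a good outcome
witnessing $U_j\in\cA$, and define
$$V_0=\bigcap_{j=1}^KZ_{H^{(j)}}.$$
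By Lemma \ref{lem5}, the set $V\setminus V_0$ is covered by $K(KT+1)=L$ tame
sets. This proves (b).

Now let $v_i\in V_0\setminus U_0$, and choose $j\geq1$ with $v_i\in U_j$. At
most $D$ later neighbors of $v_i$ lie outside its component in $H^{(j)}$. This
component contains at most $\g D$ vertices of $V_0$, because
$V_0\subseteq Z_{H^{(j)}}$. So the number of later neighbors of $v_i$ in $V_0$
is at most
$$(1+\g)D=\frac{(1+\g)^2(1+3\g)^2}{p}\leq\frac{e^{8\g}}{p}
\leq\frac{1+\delta}{p}.$$
Thus $G[V_0\setminus U_0]$ is $\frac{1+\delta}{p}$-degenerate. Restoring the
at most $Ls$ vertices of $V_0\cap U_0$ proves (a).
\proofend

\subsection{Counting Colors}

Let $\e\leq1$ and $p=\frac{1+\e}{k}$. We use Lemma \ref{lem4} with
$\delta=\e/2$ and
$$a=\frac{\e}{8L(L+3)},\qquad s=a^2k,$$
where $k\geq a^{-2}$. Since $\frac{1+\delta}{p}\leq(1-\frac\e4)k$, part (a)
shows that $V_0$ can be properly colored with at most $(1-\frac\e4)k+Lak+1$
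colors. If we spend at most $(L+2)ak$ new colors on each of $V_1,\ldots,V_L$,
then the total number of colors is at most
\begin{equation}\label{eq6}
\left(1-\frac\e4\right)k+L(L+3)ak+1=\left(1-\frac\e8\right)k+1<k.
\end{equation}
Call the edges joining different parts in (b) {\em crossing edges}. Each $V_i$
has at most $Ls/p\leq La^2k^2$ of them.

{\bf Proof of Theorem \ref{th2}.}
Let $\cF$ consist of the sets $C$ with $\chi(G[C])\leq ak$. Suppose for a
contradiction that $G_p$ is small with probability at least $e^{-a^2k}$, so
that Lemma \ref{lem4} applies. Color each part of $V_i$ properly from a common
palette of $q=\lceil ak\rceil$ colors. Then permute the colors uniformly at
random, independently in each part. A crossing edge is monochromatic with
probability $1/q$, so for some choice of permutations at most $Lak$ of them
are. Give a new color to one end of each of these. We have properly colored
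$G[V_i]$ with at most $q+Lak\leq(L+2)ak$ colors. Now \eqref{eq6} contradicts
$\chi(G)=k$.
\proofend

By Section \ref{gnp}, Theorem \ref{th1} follows as well.

{\bf Proof of Theorem \ref{th3}.}
Let $\cF$ consist of the sets that contain no member of $\cP$, and suppose
again that $G_p$ is small with probability at least $e^{-a^2k}$. In
particular, all singletons lie in $\cF$. A graph with $x$ edges has chromatic
number at most $\sqrt{2x}+1$. So we can color each $V_i$, $i\geq1$, with at
most $\sqrt{2L}\,ak+1\leq(L+2)ak$ colors so that no crossing edge is
monochromatic. Color $V_0$ properly. A monochromatic connected set is now
either a single vertex of $V_0$ or a subset of one part of some $V_i$. In both
cases it lies in $\cF$, and so it is not a member of $\cP$. By \eqref{eq6},
this contradicts the hypothesis on $\cP$.
\proofend

\section{Concluding remarks}

Among $k$-chromatic graphs, $K_k$ is asymptotically the last to acquire an odd
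cycle whp, and the last to acquire a component whose vertex set has chromatic
number $\Omega(k)$ in the host graph. Other graphs can do so much earlier,
complete $k$-partite graphs with huge parts being an example. Our constants
$c$ and $1/k_0$ are polynomial in $\e$, so $\e$ may tend to zero like a small
power of $1/k$. We have not tried to optimize them. The complete graph suggests
that $\Omega(\e k)$ may be the right bound in Theorem \ref{th2} for small $\e$.

We have not settled Bukh's problem. Lemma \ref{lem2} relies on the fact that
adding an edge can only enlarge the set of spanned edges, and we know of no
substitute for this when there are three or more colors. A natural next
question is whether $\chi(G_p)\geq4$ whp for $p=C/k$ and a large constant $C$.
One can also ask whether $G_p$ has a large odd complete minor when
$p=\frac{1+\e}{k}$. This would combine Theorem \ref{th1} with the conclusion of
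\cite{FK}. The Maker--Breaker counterpart of Theorem \ref{th1} is the subject
of \cite{FGK}.

For random subgraphs of graphs with given minimum degree, long paths were found
in \cite{KS}, long cycles in \cite{KSa} and large complete minors in
\cite{EKK}. Christoph, Morawski and Wigderson \cite{CMW} recently obtained
large components from assumptions on the average degree or the spectral radius.
These results all apply to bipartite graphs, and so they cannot give odd cycles
or highly chromatic components. On the coloring side, Mohar and Wu \cite{MW}
solved the fractional version of Bukh's problem. Shinkar \cite{Sh} proved that
$\E\chi(G_p)=\Omega(pk/\ln(pk))$ for large $pk$ when $G$ has $n$ vertices and
independence number $O(n/k)$. Both results require a large fractional chromatic
number, whereas that of a $k$-chromatic graph can be arbitrarily close to $2$.

\begin{thebibliography}{99}

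\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Subgraphs with a large
cochromatic number, {\em Journal of Graph Theory} 25 (1997), 295--297.

\bibitem{BKN} B. Bukh, M. Krivelevich and B. Narayanan, Colouring random
subgraphs, {\em Combinatorics, Probability and Computing} (2025);
arXiv:2312.08340.

\bibitem{CMW} M. Christoph, P. Morawski and Y. Wigderson, The critical
probability for percolation on finite graphs, arXiv:2608.19145.

\bibitem{EKK} J. Erde, M. Kang and M. Krivelevich, Large complete minors in
random subgraphs, {\em Combinatorics, Probability and Computing} 30 (2021),
619--630.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs,
{\em Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{FGK} A. Ferber, R. Glebov, M. Krivelevich, H. Liu, C. Palmer,
T. Valla and M. Vizer, The biased odd cycle game, {\em Electronic Journal of
Combinatorics} 20(2) (2013), P9.

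\bibitem{FK} A. Frieze and M. Krivelevich, On the non-planarity of a random
subgraph, {\em Combinatorics, Probability and Computing} 22 (2013), 722--732.

\bibitem{H} T. E. Harris, A lower bound for the critical probability in a
certain percolation process, {\em Proc. Cambridge Philos. Soc.} 56 (1960),
13--20.

\bibitem{KKT} D. R. Karger, P. N. Klein and R. E. Tarjan, A randomized
linear-time algorithm to find minimum spanning trees, {\em Journal of the ACM}
42 (1995), 321--328.

\bibitem{KSa} M. Krivelevich and W. Samotij, Long paths and cycles in random
subgraphs of $H$-free graphs, {\em Electronic Journal of Combinatorics} 21(1)
(2014), P1.30.

\bibitem{KS} M. Krivelevich and B. Sudakov, The phase transition in random
graphs: a simple proof, {\em Random Structures and Algorithms} 43 (2013),
131--138.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by
product measures, {\em Annals of Probability} 25 (1997), 71--95.

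\bibitem{MW} B. Mohar and H. Wu, Fractional chromatic number of a random
subgraph, {\em Journal of Graph Theory} 95 (2020), 467--472.

\bibitem{Sh} I. Shinkar, On coloring random subgraphs of a fixed graph,
arXiv:1612.04319.

\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric
inequalities in product spaces, {\em Publ. Math. IH\'ES} 81 (1995), 73--205.

\end{thebibliography}

\end{document}
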